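\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\FF{\mathfrak F}
\def\VV{\mathfrak V}
\def\BB{\mathfrak B}
\def\SS{\mathfrak S}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\aa{\mathfrak a}
\def\dd{\mathfrak d}
\def\rr{\mathfrak r}
\def\CC{\mathcal C}
\def\s{\sigma}
\def\d{\delta}
\def\w{\omega}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Prime alternative algebras of characteristic 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a prime alternative algebra which is neither associative nor a Cayley--Dickson ring is a homomorphic image of a subalgebra of an algebra of vector type. The identities common to all such algebras are exactly those of one explicit prime algebra. This also determines the Baer radical of the free alternative algebra of countable rank in characteristic 3.
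\end{abstract}

\section{Introduction}

Put $(x,y,z)=(xy)z-x(yz)$. The alternative algebras are those in which $(x,x,y)=(x,y,y)=0$. The basic examples are the associative algebras and the Cayley--Dickson algebras, and the main results of the structure theory say that there are essentially no others. By the work of E.~Kleinfeld \cite{Kl} and M.~Slater \cite{Sl2}, a prime alternative algebra of characteristic different from 3 is associative or is a Cayley--Dickson ring, that is, a central order in a Cayley--Dickson algebra. An account of this theory is given in \cite{ZSSS}.

The restriction on the characteristic is necessary. S.~V.~Pchelintsev \cite{P85} constructed a prime commutative nonassociative alternative algebra of characteristic 3. Prime alternative algebras which are neither associative nor Cayley--Dickson rings are called \emph{exceptional}. I.~P.~Shestakov \cite{Sh91} obtained exceptional algebras from Grassmann envelopes of superalgebras of vector type; see also \cite{PS}. The superalgebras $B(\Gamma,D,\gamma)$ of this type occur in his classification of simple alternative superalgebras \cite{Sh97}, and their irreducible bimodules were described by I.~P.~Shestakov and M.~Trushina \cite{ST}.

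What is known about arbitrary exceptional algebras is due mainly to Pchelintsev. He showed that they generate many different varieties \cite{P98,P14}, and that noncommutative ones can be obtained by deforming commutative ones \cite{P04}. The main theorem of \cite{P07} says that every exceptional algebra satisfies the Engel identity $[[x,y],y]=0$. This reduces the subject to commutative algebras and their deformations, but says nothing about the commutative algebras themselves. In \cite{P16,P20} he found identities of two particular exceptional algebras which do not hold in all commutative alternative nil-algebras of index 3. To our knowledge, it has remained open whether there are exceptional algebras unrelated to the vector type construction.

We show that there are none. To a supercommutative algebra $S$ with a derivation and a parameter $c$ we attach an algebra $B(S,c)$ of vector type. Our main result (Theorem~\ref{main}) is the following.

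\begin{quote}\it
Every prime alternative algebra is associative, or a Cayley--Dickson ring, or a homomorphic image of a subalgebra of some $B(S,c)$.
\end{quote}

No finiteness or nil condition is imposed. The generic algebra $B(S,c)$ is itself exceptional, so the theorem finds \emph{all} identities common to the exceptional algebras. Whether a given identity is one of them is decided by a finite computation with differential polynomials. We do not list the exceptional algebras up to isomorphism, and we do not treat prime superalgebras.

The proof uses the filtration of the multiplication algebra by the length of words. In Section 3 we show that, in an exceptional algebra, the multiplications by a nonzero ideal must increase length. In Section 4 we recover the vector type product, one Taylor coefficient at a time, from two relations between the leading terms of multiplication operators. In Section 5 we deduce that an ideal generated by identities of vector type contains a nonzero ideal which does not increase length, unless it is zero.

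\section{Definitions and known results}

\subsection{Prime alternative algebras}

An algebra is \emph{prime} if the product of any two nonzero ideals is nonzero. We use the following classical results; see \cite[Chapters 8 and 9]{ZSSS}.

\begin{Th}[\cite{Kl,Sl2}]\label{KS}
An exceptional algebra $A$ has characteristic $3$ and contains an element $a\ne0$ with $aAa=0$.
\end{Th}

\begin{Th}[\cite{Sl1}, see also \cite{Ri}]\label{her}
If $I$ is an ideal of a prime alternative algebra, then the algebra $I$ has no nonzero ideals with zero square.
\end{Th}

In an alternative algebra, the product of two ideals and the two-sided annihilator of an ideal are ideals. The Baer radical is the intersection of the prime ideals.

From now on the ground field $F$ has characteristic 3, unless stated otherwise. We denote by $\FF$ the free alternative $F$-algebra of countable rank.

\subsection{Useful identities}

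Every alternative algebra satisfies the following identities \cite{ZSSS,ST}:
\begin{align}
[xy,z]&=x[y,z]+[x,z]y+3(x,y,z),\label{i1}\\
(xy,a,b)&=x(y,a,b)+(x,a,b)y-(x,y,[a,b]),\label{i2}\\
(x^2,a,b)&=x(x,a,b)+(x,a,b)x,\label{i3}\\
((x,a,b),a,b)&=0\quad\text{whenever }[a,b]=0.\label{i4}
\end{align}

Operators act on the right: $vR_a=va$ and $vL_a=av$. The symbol $T_a$ stands for either $R_a$ or $L_a$, and $U_a=L_aR_a=R_aL_a$. The alternative and Moufang laws give $R_a^2=R_{a^2}$, $L_a^2=L_{a^2}$ and
\begin{gather}
R_{ab}=R_aR_b+L_aR_b-R_bL_a,\qquad L_{ab}=L_bL_a-L_aR_b+R_bL_a,\label{i5}\\
R_aR_bR_a=R_{aba},\qquad L_aL_bL_a=L_{aba},\label{i6}\\
U_aR_b=R_{ab}L_a,\quad U_aL_b=L_{ba}R_a,\quad R_bU_a=L_aR_{ba},\quad L_bU_a=R_aL_{ab}.\label{i7}
\end{gather}
By (\ref{i5}), a monomial with a chosen factor $v$ is a linear combination of elements $vT_{a_1}\cdots T_{a_k}$, where $a_1,\dots,a_k$ are its other factors in some order. We denote by $M_k$ the span of the products of at most $k$ operators $T_a$, including the identity operator.

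Put
$$x\cdot y=\tfrac12(xy+yx),\qquad \{x,y\}=\tfrac12(xy-yx),$$
$$\w(x,y,z)=(x\cdot y)\cdot z-x\cdot(y\cdot z).$$
The algebra $A^+=(A,\cdot)$ is a Jordan algebra. By (\ref{i1}), the operator $\d_a=L_a-R_a:v\mapsto\{v,a\}$ is a derivation. In any algebra in which all the maps $v\mapsto\{v,a\}$ are derivations of $A^+$, expansion gives
\begin{equation}\label{i8}
(x,y,z)=\w(x,y,z)+\{\{x,y\},z\}-\{x,\{y,z\}\}.
\end{equation}
Hence in an alternative algebra
\begin{equation}\label{i9}
\w(a,a,b)=(a\cdot a)\cdot b+2(a\cdot b)\cdot a=\{\{b,a\},a\}.
\end{equation}

\subsection{Algebras of vector type}

Let $S=S_{\bar0}\oplus S_{\bar1}$ be a unital associative supercommutative algebra with an even derivation $\partial:s\mapsto s'$. Let $B(S)$ be the space of pairs $x=(x_0,x_1)$, $x_0\in S_{\bar0}$, $x_1\in S_{\bar1}$, with the commutative product
\begin{equation}\label{prod}
x\cdot y=(x_0y_0+x_1y_1'+y_1x_1',\ \ x_0y_1+x_1y_0).
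\end{equation}
Direct expansion gives $(x\cdot y)\cdot z+(y\cdot z)\cdot x+(z\cdot x)\cdot y=0$ and
\begin{equation}\label{ass}
\w(x,y,z)=-\big(x_0'y_1z_1+y_0'z_1x_1+z_0'x_1y_1,\ \ (x_1y_1z_1)'\big).
\end{equation}
In particular, $B(S)$ is alternative. For $c\in B(S)$, let $B(S,c)$ be the same space with the product
$$xy=x\cdot y+\w(x,y,c).$$
This is a deformation by a Bruck operation, as studied in \cite{P04}. In $B(S,c)$ we have $\{x,y\}=\w(x,y,c)$. By (\ref{i2}) and (\ref{i4}) for $B(S)$, the map $x\mapsto\w(x,y,c)$ is a derivation of $B(S)$ with zero square. So by (\ref{i8}) the algebra $B(S,c)$ is alternative, and it satisfies $\{\{x,y\},y\}=0$.

If $S$ is the tensor product of the Grassmann algebra and a commutative differential algebra $(\Gamma,D)$, and $c=(c_0,0)$ with $c_0\in\Gamma$, then $B(S,c)$ is the Grassmann envelope of $B(\Gamma,D,\gamma)$ with $\gamma=-D(c_0)$.

Let $\VV$ be the variety generated by all the algebras $B(S,c)$. Let $\mathsf S$ be the free supercommutative differential algebra on even generators $t_0,t_1,\dots$ and odd generators $\xi_0,\xi_1,\dots$, and put
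$$\BB=B(\mathsf S,(t_0,\xi_0)).$$
The elements $(t_i,\xi_i)$, $i\ge1$, can be specialized to arbitrary elements of any $B(S,c)$. So they generate a free algebra of $\VV$, and $\BB$ generates $\VV$. The next statement is in the spirit of the constructions in \cite{P85,Sh91,P04}.

\begin{Prop}\label{model}
The algebras $\BB$ and $B(\mathsf S)$ are exceptional. The free algebras of countable rank of the varieties they generate are prime.
\end{Prop}

\begin{proof}
We first show that for nonzero $p,q\in\mathsf S$ there is $k$ with $p\,\partial^kq\ne0$. Passing to lowest components, we may assume that $p$ and $q$ are homogeneous in the odd variables, $q$ being of degree $e$. The operators $\partial^{3^n}$ are derivations. Take $n_1\ll\dots\ll n_e$, all large, and consider those terms of $\partial^{3^{n_1}}\cdots\partial^{3^{n_e}}q$ in which the $e$ derivations act on $e$ different odd variables. Their sum is the complete linearization of $q$ in the odd variables, written in variables of high order which do not occur in $p$. Since the even variables generate a domain, its product with $p$ is nonzero. It cannot cancel with the remaining terms, whose variables have a different pattern of orders.

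Let $P$ and $Q$ be nonzero ideals of $B(\mathsf S,c)$, where $c$ is $(t_0,\xi_0)$ or $0$. They are ideals of $B(\mathsf S)$ as well. Below, $t,\xi,\zeta$ denote generators not used before. Since $(x_0,0)\cdot(0,\xi)=(0,x_0\xi)$, the ideal $P$ contains some $x$ with $x_1\ne0$. It then contains $\w(x,(0,\xi),(t,0))=-(t'x_1\xi,0)$. Thus $(p,0)\in P$ and likewise $(q,0)\in Q$, with $p,q\ne0$.

Take the least $k$ with $p\,\partial^kq\ne0$. Apply $k$ times the formula $\w((q,0),(0,\xi),(0,\zeta))=-(q'\xi\zeta,0)$, each time with new $\xi,\zeta$. This gives $(\tilde q,0)\in Q$ such that $p\tilde q$ is $\pm p\,\partial^kq$ times a product of new odd generators. So $(p,0)(\tilde q,0)=(p\tilde q,0)\ne0$, and the algebra is prime.

Apply this to the ideals generated by nonzero values of two polynomials, and replace the multipliers by new variables. This shows that the relatively free algebra is prime. Finally, $B(\mathsf S)$ is not associative by (\ref{ass}), and it is a homomorphic image of $\BB$. Both algebras satisfy $[[x,y],y]=0$, which fails in every Cayley--Dickson ring.
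\end{proof}

\section{Reduction to multiplication operators}

The purpose of this section is to prove the following theorem.

\begin{Th}\label{length}
Let $J$ be an ideal of an exceptional algebra $A$. If there is $N\ge1$ such that $M_NT_j\subseteq M_N$ for all $j\in J$, then $J=0$.
\end{Th}

We need absolute zero divisors of arbitrarily large order. Such elements were constructed by Pchelintsev \cite{P14}. We give a complete proof of the form that we use, Lemma~\ref{thick}.

\begin{Lem}\label{skew}
Let $C$ be an alternative algebra generated by an element $z$ and a set $X$, where $z^2=0$, $zCz=0$ and $xy=0$ for all $x,y\in X$. A monomial in these generators is zero if six different letters of $X$ occur in it twice each.
\end{Lem}

\begin{proof}
Below, $x$ and $y$ lie in the span of $X$. We have $T_zT_z=0$ and, by (\ref{i7}), $U_xT_y=T_yU_x=0$. Again by (\ref{i7}), the element $xzx=zU_x$ is annihilated by $X$ and by $z$. So $T_{xzx}=0$, and
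\begin{equation}\label{xzx}
R_xR_zR_x=L_xL_zL_x=0.
\end{equation}

Define $K_x$ by $vK_x=(z,v,x)z$. By (\ref{i3}), also $vK_x=-z(z,v,x)$. Expanding the associator of $z,v,x$ in its various orders and using the Moufang laws, we obtain
\begin{equation}\label{K}
\begin{gathered}
R_zR_xR_z=L_zL_xL_z=0,\\
L_zR_xR_z=R_zL_xR_z=R_zR_xL_z=K_x,\\
L_zL_xR_z=L_zR_xL_z=R_zL_xL_z=-K_x.
\end{gathered}
\end{equation}
It follows from (\ref{xzx}) and (\ref{K}) that $K_xR_x=K_xL_x=0$.

We claim that for any generators $a,b$
\begin{equation}\label{aUb}
T_aU_xT_b=0.
\end{equation}
Only the case $a=b=z$ is new. The derivation $\d=\d_x$ satisfies $\d^2=-2U_x=U_x$. Hence
$$0=T_{z\d^2}=T_z\d^2-2\d T_z\d+\d^2T_z .$$
Multiply this on the left by $R_z$ or $L_z$. We get $T_zU_xT_z=2T_z\d T_z\d\in FK_x\d=0$, which proves (\ref{aUb}). In particular, $T_aT_xT_xT_b=0$.

Next we claim that for any generators $a',a,b,b'$
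\begin{equation}\label{cross}
T_{a'}T_a\,T_xT_zT_x\,T_bT_{b'}=0.
\end{equation}
Passing to the opposite algebra if necessary, we may assume that the middle operator is $R_z$. Put $U_{x,y}=U_{x+y}-U_x-U_y$. By (\ref{i5}),
$$L_yL_x=R_yR_x,\qquad R_yL_x=U_{x,y}-L_yR_x-R_yR_x,$$
$$L_xR_y=U_{x,y}-R_xL_y-R_xR_y .$$
If $a\in X$, these relations and (\ref{aUb}) allow us to replace the left $T_x$ in (\ref{cross}) by $R_x$, at the cost of changing the type of $T_a$. If $a=z$, the same follows from (\ref{K}). In the same way we replace the right $T_x$ by $R_x$. Now (\ref{cross}) follows from (\ref{xzx}).

Consider a word $T_{a_1}\cdots T_{a_k}$ in the generators. It is zero unless any two consecutive letters from $X$ are separated by at most one $z$. In the latter case, the linearizations of (\ref{aUb}) and (\ref{cross}) show that it is skew-symmetric in the letters from $X$ in positions $3,\dots,k-2$. The given monomial is a combination of elements $a_0T_{a_1}\cdots T_{a_k}$. In each of them, one of the six repeated letters avoids the five positions $0,1,2,k-1,k$. So each of them is zero.
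\end{proof}

\begin{Lem}\label{thick}
Let $A$ be exceptional. For every $N$ there is a nonzero $u\in A$ with $(uM_N)(uM_N)=0$.
\end{Lem}

\begin{proof}
Take $a$ as in Theorem~\ref{KS}. Put $z=a$ if $a^2=0$, and $z=a^2$ otherwise. Then $z\ne0$, $z^2=0$ and $zAz=0$.

Let $s(m)$ be the least $r$ such that some monomial in $m$ copies of $z$ and $r$ further elements of $A$ is nonzero. This number exists, because the ideal generated by $z$ is not nilpotent. Since $zT_z=0$ and $T_zT_z=0$, we have $s(m)\ge m-1$. Moreover,
\begin{equation}\label{super}
s(2m)\ge 2s(m)-1 .
\end{equation}
Indeed, there is a nonzero monomial with $2m$ copies of $z$ and $s(2m)$ further factors which has the form $xW_1W_2$. Here $x$ is one of the further factors, and each operator word $W_i$ contains $m$ operators $T_z$ and $r_i$ others. The monomial $xW_1$ shows that $1+r_1\ge s(m)$. Regarding $xW_1$ as a single factor, we get $1+r_2\ge s(m)$. This proves (\ref{super}).

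Choose $m$ with $s=s(m)\ge4N+8$. Let $u$ be a nonzero monomial in $m$ copies of $z$ and elements $x_1,\dots,x_s$. The space $(uM_N)(uM_N)$ is spanned by monomials with $2m$ copies of $z$ and at most $2s+2N$ further factors, among which each $x_i$ occurs twice. We regard the further factors as formal letters.

Apply Lemma~\ref{skew} to the algebra defined by the relations in its statement. These relations are multihomogeneous. So in the free alternative algebra, a monomial with six repeated letters is a combination of monomials of the same multidegree, each containing a subword $zz$, $(zw)z$ or $xy$, where $x$ and $y$ are further letters. The first two kinds vanish in $A$. In the third kind we regard $xy$ as one new letter. This lowers the number of further factors by one and destroys at most two of the repeated pairs.

Since $s\ge4N+8$, we can perform this step $2N+2$ times. The resulting monomials have at most $2s-2$ further factors, so they vanish by (\ref{super}).
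\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
Take $u$ as in Lemma~\ref{thick}. By assumption, $uM_N\cap J$ is an ideal of the algebra $J$, and its square is zero. By Theorem~\ref{her} it is zero. It contains $uJ+Ju$, so the annihilator of $J$ is a nonzero ideal of $A$. Since $A$ is prime, $J=0$.
\end{proof}

\section{Symbols and the vector type product}

Let $\Lambda$ be the unital supercommutative algebra generated by odd elements $\s(a)$, linear in $a\in\FF$, subject to the relations
\begin{gather}
\s(a\cdot b)\s(c)+\s(b\cdot c)\s(a)+\s(c\cdot a)\s(b)=0,\label{S1}\\
\s(\{a,b\})\s(a)\s(c)=0\label{S2}
\end{gather}
for all $a,b,c\in\FF$. We shall see in Section 5 that the leading terms of multiplication operators satisfy these relations.

\begin{Th}\label{symb}
Let $f\in\FF$ be an identity of $\VV$. There is $m$ such that
$$\s(f_1)\cdots\s(f_m)\,\s(y_1)\cdots\s(y_m)=0$$
in $\Lambda$, for all values $f_1,\dots,f_m$ of $f$ on $\FF$ and all $y_1,\dots,y_m\in\FF$.
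\end{Th}

\subsection{Symbol rings}

A \emph{symbol ring} is a unital supercommutative algebra $R$ together with an action of the monoid $\operatorname{End}\FF$ by even endomorphisms and an equivariant linear map $\s:\FF\to R_{\bar1}$. We require that for each $r\in R$, the element $\varphi(r)$ depend only on the values of $\varphi\in\operatorname{End}\FF$ on a finite set of variables. The algebra $\Lambda$ is a symbol ring.

Put $\m=\s(\FF)R$. We call a graded ideal $\rr$ \emph{negligible} if it is invariant under $\operatorname{End}\FF$ and $\rr\m$ is nilpotent. Let $\mathcal N(R)$ be the sum of the negligible ideals. We call $R$ \emph{reduced} if $\mathcal N(R)=0$. In these terms, Theorem~\ref{symb} says that $\s(f)\in\mathcal N(\Lambda)$.

\begin{Lem}\label{red}
The ring $R/\mathcal N(R)$ is reduced. If $R$ is reduced, then $r\m=0$ implies $r=0$, and $R\cap\mathcal N(R')=0$ for every symbol ring $R'\supseteq R$.
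\end{Lem}

\begin{proof}
A finite sum of negligible ideals is negligible. Let $\rr$ be the invariant ideal generated by a homogeneous element $r$. Then $(\rr\m)^m$ is the invariant ideal generated by the single element
$$r^{(1)}\cdots r^{(m)}\s(y_1)\cdots\s(y_m),$$
where the $r^{(i)}$ are copies of $r$ in disjoint sets of variables and the $y_i$ are new variables. If this element lies in $\mathcal N(R)$, then $(\rr\m)^m$ is negligible, and hence so is $\rr$. This proves the first assertion. The case $m=1$ of the same description gives the second. The third is immediate from the definition.
\end{proof}

\subsection{Two extensions of a symbol ring}

In the first extension we split an exact sequence by means of a quotient of a symmetric algebra. This device is due to Deligne \cite{De} in characteristic 0. In characteristic 3 there is an obstruction, and the point is that it is negligible.

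\begin{Lem}\label{ext}
Let $R$ be a reduced symbol ring. Let $e,d:\FF\times\FF\to R$ be equivariant bilinear maps, each with values of a fixed parity.
\begin{itemize}
\item[\rm(i)] Suppose that $e$ is symmetric and
$$e(a,b)\s(c)+e(b,c)\s(a)+e(c,a)\s(b)=0.$$
Then there are a reduced symbol ring $R'\supseteq R$ and an equivariant linear map $g:\FF\to R'$, of parity opposite to that of $e$, with
\begin{equation}\label{split}
g(a)\s(b)+g(b)\s(a)=e(a,b).
\end{equation}
\item[\rm(ii)] Suppose that $d$ is skew-symmetric and $d(a,b)\s(a)=0$. Then there are a reduced symbol ring $R'\supseteq R$ and an invariant element $\lambda\in R'$, of the parity of $d$, with $\lambda\s(a)\s(b)=d(a,b)$.
\end{itemize}
\end{Lem}

\begin{proof}
In each case, adjoin to $R$ new supercommuting generators subject to the required relations. This gives a symbol ring $R''$. By Lemma~\ref{red}, it suffices to prove that $R\to R''$ is injective, for then we take $R'=R''/\mathcal N(R'')$.

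Let $\CC$ be the quotient of the category of $R$-supermodules by the Serre subcategory of modules annihilated by a power of $\m$. The functors $\operatorname{Tor}_i$ preserve this subcategory in each argument, so the tensor product descends to $\CC$. By Lemma~\ref{red}, a map from $R$ which is a monomorphism in $\CC$ is injective.

(ii) The expression $d(a,b)\s(y)\s(y')$ is skew-symmetric in all four arguments. So it equals $d(y,y')\s(a)\s(b)$. By Lemma~\ref{red}, the rule $\s(a)\s(b)r\mapsto d(a,b)r$ therefore defines an $R$-linear map $\lambda:\m^2\to R$. It is an element of the supercommutative ring of quotients $\varinjlim\operatorname{Hom}_R(\m^n,R)$, which contains $R$, and it satisfies the required relations. Hence $R\to R''$ is injective.

(i) Let $E$ be the right $R$-supermodule generated by an even element $\mathbf1$ and elements $g(a)$, linear in $a$, with the relations (\ref{split}), where the right side is read as $\mathbf1e(a,b)$. Let $Y_k$ be the module of coinvariants of the symmetric group $\SS_k$ in $E^{\otimes k}$. Then $R''$ is the direct limit of the $Y_k$ under multiplication by $\mathbf1$. We must show that each map $R\to Y_k$, $r\mapsto\mathbf1^{\otimes k}r$, is injective.

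For $y\in\FF$, define $R$-linear maps $\pi,\kappa_y:E\to R$ by
$$\pi(\mathbf1)=0,\quad\pi(g(a))=\s(a),\qquad
\kappa_y(\mathbf1)=\s(y),\quad\kappa_y(g(a))=(-1)^{|g|}e(a,y).$$
The map $\kappa_y$ is well defined by the condition on $e$. The maps $\kappa_y$ show that $\mathbf1R\cong R$. The image of $\pi$ is $\m$. If $v=\sum g(a_i)r_i$ is homogeneous and $\pi(v)=0$, then (\ref{split}) gives $v\s(y)\in\mathbf1R$ for all $y$. So in $\CC$ there is an exact sequence
$$0\to R\to E\stackrel{\pi}{\to}\ell\to0,$$
where $\ell$ is free of rank one, with an even generator if $g$ is odd and an odd generator if $g$ is even.

In particular, $E$ is flat in $\CC$. Hence $E^{\otimes k}$ has an $\SS_k$-invariant filtration whose $j$-th factor, for $0\le j\le k$, is the module induced from $\ell^{\otimes j}$ on $\SS_j\times\SS_{k-j}$. The bottom term is $\mathbf1^{\otimes k}R$.

\emph{The case of an even generator of $\ell$.} Here $\SS_j$ acts trivially on $\ell^{\otimes j}$. The first homology of $\SS_k$ with coefficients in the $j$-th factor is $R\otimes_FH_1(\SS_j\times\SS_{k-j},F)$. This is zero, because the abelianization of $\SS_j\times\SS_{k-j}$ is a 2-group. Thus $H_1(\SS_k,E^{\otimes k}/R)=0$ in $\CC$. By the long exact sequence, $R\to Y_k$ is a monomorphism.

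\emph{The case of an odd generator of $\ell$.} Taking $\SS_2$-coinvariants is exact, and it kills $\ell\otimes\ell$. So the map $E\to Y_2$, $v\mapsto v\otimes\mathbf1$, is an isomorphism in $\CC$. Its inverse makes $E$ a commutative algebra in $\CC$ with unit $\mathbf1$. Let $\alpha:E^{\otimes3}\to E$ be its associator. Since $\SS_3$ is generated by two adjacent transpositions, $Y_3=E/\operatorname{im}\alpha$. Since $\alpha$ vanishes when one argument is $\mathbf1$, it factors through $\ell^{\otimes3}$.

For $y,y'\in\FF$, the functional
$$\sum_{\tau\in\SS_3}(\pi\otimes\kappa_y\otimes\kappa_{y'})\circ\tau$$
is defined on $Y_3$. Its value on $v\otimes\mathbf1\otimes\mathbf1$ is $\pm2\pi(v)\s(y)\s(y')$. Therefore $\pi$ vanishes on the kernel of $E\to Y_3$. This means that $\alpha$ is a morphism $\ell^{\otimes3}\to R$, and that its image is the invariant ideal $\rr=\ker(R\to Y_3)$.

The product of $\alpha$ with itself is a morphism $\ell^{\otimes3}\otimes\ell^{\otimes3}\to R$ which is unchanged by the interchange of the two factors. This interchange acts as $-1$, so the morphism is zero. Thus $\rr^2$ is annihilated by a power of $\m$, and $\rr$ is negligible. As $R$ is reduced, $\rr=0$.

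So $E$ is an associative commutative algebra in $\CC$. Its multiplication gives morphisms $Y_k\to E$ sending $\mathbf1^{\otimes k}$ to $\mathbf1$. Hence every $R\to Y_k$ is a monomorphism.
\end{proof}

\subsection{The proof of Theorem \ref{symb}}

For a supercommutative algebra $R$, let $H(R)$ be the algebra of divided power series over $R$. Its elements are sequences $(r_0,r_1,\dots)$, the product is $(rs)_n=\sum_i\binom ni r_is_{n-i}$, and the derivation is the shift. An element $x=(x_0,x_1)$ of $B(H(R))$ is given by its \emph{coordinates}
$$x[2j]=(x_1)_j,\qquad x[2j+1]=(x_0)_j\qquad(j\ge0).$$
From (\ref{prod}) and (\ref{ass}) we obtain, for $c$ with $c[0]=c[1]=0$,
\begin{align}
(x\cdot y)[k]&=(-1)^k\big(x[k+1]\,y[0]+y[k+1]\,x[0]\big)+P_k(x,y),\label{c1}\\
\w(x,y,c)[k]&=-c[k+2]\,x[0]\,y[0]+Q_k(x,y,c).\label{c2}
\end{align}
Here $P_k$ is bilinear and involves only coordinates with indices $1,\dots,k$, while $Q_k$ is trilinear and involves only coordinates with indices at most $k$.

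We construct reduced symbol rings $R_0\subseteq R_1\subseteq\cdots$, equivariant linear maps $g_k:\FF\to R_k$ of parity $k+1$, and invariant elements $c_{k+1}\in R_k$ of parity $k$. We start with $R_0=\Lambda/\mathcal N(\Lambda)$, $g_0=\s$ and $c_0=c_1=0$.

At stage $k$, let $g(a)\in B(H(R_k))$ have coordinates $g_0(a),\dots,g_k(a)$ followed by zeros. Let $c$ have coordinates $c_0,\dots,c_{k+1}$ followed by zeros. The inductive hypothesis is that for all $a,b\in\FF$ the two elements
\begin{equation}\label{def}
g(a\cdot b)-g(a)\cdot g(b),\qquad g(\{a,b\})-\w(g(a),g(b),c)
\end{equation}
have zero coordinates in all positions below $k$. Let $e(a,b)$ and $d(a,b)$ be their $k$-th coordinates. We claim that $e$ and $d$ satisfy the assumptions of Lemma~\ref{ext}. They are clearly equivariant, $e$ is symmetric, and $d$ is skew-symmetric.

For $k=0$ we have $e(a,b)=\s(a\cdot b)$ and $d(a,b)=\s(\{a,b\})$. The claim then follows from (\ref{S1}), (\ref{S2}) and Lemma~\ref{red}.

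Let $k\ge1$. If the coordinates of $x$ below $k$ are zero, then (\ref{c1}) and (\ref{c2}) give
\begin{equation}\label{low}
(x\cdot y)[k-1]=(-1)^{k-1}x[k]\,y[0],\qquad\w(x,y,c)[k-1]=0.
\end{equation}
Consider two identities which hold both in $\FF$ and in $B(H(R_k),c)$:
$$(a\cdot a)\cdot b+2(a\cdot b)\cdot a=\{\{b,a\},a\},\qquad \{a\cdot a,b\}=2\{a,b\}\cdot a .$$
Apply $g$ to each identity in $\FF$, subtract the same identity for $g(a)$ and $g(b)$, and take the coordinate $k-1$. By the inductive hypothesis, in this coordinate $g$ commutes with the outer operation of each term. The inner operation contributes one of the errors (\ref{def}), whose effect is given by (\ref{low}). We obtain
$$e(a,a)\s(b)+2e(a,b)\s(a)=0,\qquad d(a,b)\s(a)=0 .$$
Linearizing the first equality in $a$ completes the proof of the claim.

Applying both parts of Lemma~\ref{ext}, we find $R_{k+1}$, $g_{k+1}$ and $c_{k+2}$ with
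$$(-1)^k\big(g_{k+1}(a)\s(b)+g_{k+1}(b)\s(a)\big)=e(a,b),\qquad -c_{k+2}\,\s(a)\s(b)=d(a,b).$$
By (\ref{c1}) and (\ref{c2}), inserting these new coordinates makes the $k$-th coordinates of (\ref{def}) zero and does not change the lower ones. This completes the induction.

Put $R_\infty=\bigcup R_k$. We have constructed a homomorphism
$$g:\FF\to B(H(R_\infty),c)\quad\text{with}\quad g(a)[0]=\s(a).$$
If $f$ is an identity of $\VV$, then $g(f)=0$. So $\s(f)=0$ in $R_\infty$, and hence in its subring $R_0$. That is, $\s(f)\in\mathcal N(\Lambda)$.\hfill$\Box$

\section{The description of prime algebras}

\subsection{Ideals spanned by values of identities}

\begin{Th}\label{span}
Let $I$ be an ideal of an exceptional algebra $A$. If $I$ is spanned by the values on $A$ of finitely many identities of $\VV$, then $I=0$.
\end{Th}

We begin with two lemmas. Let $G=\bigoplus_kM_k/M_{k-1}$ be the graded algebra associated with the multiplication algebra of $A$. Denote by $\rho(a),\d(a)\in G_1$ the images of $R_a$ and $\d_a$; they generate $G$. Let $\n$ be the ideal of elements of positive degree, and let $\dd$ be the ideal generated by all the $\d(a)$. The ideal $\dd$ plays the role of the square-zero ideal in \cite[Proposition 5.1]{ST}.

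\begin{Lem}\label{gr}
The elements $\rho(a)$ anticommute and satisfy $(\ref{S1})$. They satisfy $(\ref{S2})$ modulo $\dd$. The elements $\d(a)$ are central, and
\begin{equation}\label{dd}
\d(a)\d(b)\,\n=0,\qquad\big(\d(a)\rho(b)+\d(b)\rho(a)\big)\n=0 .
\end{equation}
\end{Lem}

\begin{proof}
The first assertion follows by linearizing $R_a^2=R_{a^2}$ and $R_{a^2}R_a=R_{a^3}$. Since $\d_a$ is a derivation, $T_b\d_a-\d_aT_b=T_{\{b,a\}}$. So $\d(a)$ is central. Modulo $M_1$, both $\d_a^2$ and $\d_aR_a$ equal $U_a$, and $U_aM_1\subseteq M_2$ by (\ref{i7}). Linearization now gives (\ref{dd}).

Finally, compute $U_a\d_bR_c$ in two ways by (\ref{i7}):
$$L_{ba}R_aR_c-R_{ab}L_aR_c=U_a\d_bR_c=R_{ac}L_a\d_b-U_aR_{\{c,b\}} .$$
The image of the right side in $G_3$ lies in $\dd$. The image of the left side is $\rho([b,a])\rho(a)\rho(c)$ modulo $\dd$. This is (\ref{S2}).
\end{proof}

\begin{Lem}\label{cube}
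If $I$ is a nonzero ideal of a prime alternative algebra $A$, then so is $(I\cdot I)\cdot I$.
\end{Lem}

\begin{proof}
The cube of an ideal of a Jordan algebra is an ideal. So $(I\cdot I)\cdot I$ is an ideal of $A^+$. It is invariant under all $\d_a$, and hence it is an ideal of $A$.

Suppose that it is zero. Put $K=I\cdot I$ if $I\cdot I\ne0$, and $K=I$ otherwise. Then $K$ is a nonzero anticommutative ideal of the algebra $I$. In $K$ the product $(xy)z$ is skew-symmetric, so $x(yz)=-(xy)z$. Using this rule in two ways, we get $((xy)z)t=x(y(zt))$ and $((xy)z)t=-x(y(zt))$. Thus all products of four elements of $K$ vanish. So $K^2$, or $K$ if $K^2=0$, contradicts Theorem~\ref{her}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{span}]
For an ideal $K$ of $A$, put $\aa(K)=\rho(K)G$. By Lemma~\ref{gr}, this is a two-sided ideal, the ideals $\aa(K)$, $\n$, $\dd$ commute with one another, and $\dd^3=0$. Moreover, every homomorphism $\FF\to A$ induces a homomorphism $\Lambda\to G/\dd$ sending $\s$ to $\rho$.

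In a long product of elements $\rho(v)$, where the $v$ are values of the given identities, one identity occurs many times. So Theorem~\ref{symb} gives $(\aa(I)\n)^m\subseteq\dd$ for some $m$. Hence
\begin{equation}\label{nil}
\aa(I)^{3m}\n^{3m}=0 .
\end{equation}

For $i,i'\in K$ and $y\in A$, relation (\ref{S1}) gives
$$\rho(i\cdot i')\rho(y)=-\rho(i'\cdot y)\rho(i)-\rho(y\cdot i)\rho(i')\in\aa(K)^2 .$$
Since the $\d(y)$ are central and $\dd^2\n=0$, it follows that
$$\aa\big((K\cdot K)\cdot K\big)\,\n^2\subseteq\aa(K)^2 .$$

Suppose that $I\ne0$. Put $I_0=I$ and $I_{k+1}=(I_k\cdot I_k)\cdot I_k$. Let $J=I_k$, where $2^k\ge3m$. By Lemma~\ref{cube}, $J$ is a nonzero ideal. By the last inclusion and (\ref{nil}), $\aa(J)\n^l=0$ for some $l$. By (\ref{dd}), $\d(j)\n^2\subseteq\aa(J)$ for $j\in J$. So for $N=l+2$ we have
$$G_N\,\rho(j)=G_N\,\d(j)=0\qquad(j\in J).$$
This says that $M_NT_j\subseteq M_N$ for all $j\in J$, which contradicts Theorem~\ref{length}.
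\end{proof}

\subsection{The main theorem}

It remains to place the values of an arbitrary identity of $\VV$ inside an ideal to which Theorem~\ref{span} applies.

\begin{Lem}\label{ideal}
Let $A$ be an alternative algebra, and let $P_a$ denote the operator $v\mapsto v\cdot a$. If a subspace $V$ is invariant under all the operators $\d_a$ and $[P_a,P_b]$, then $V+V\cdot A$ is an ideal.
\end{Lem}

\begin{proof}
The linearization of (\ref{i9}) is $P_aP_b+P_bP_a=2P_{a\cdot b}-\d_a\d_b-\d_b\d_a$. Hence $VP_aP_b\subseteq V+V\cdot A$. Invariance of $V+V\cdot A$ under $\d_a$ is clear.
\end{proof}

\begin{Th}\label{main}
Let $A$ be a prime alternative algebra over an arbitrary field $F$. Then one of the following holds:
\begin{itemize}
\item $A$ is associative;
\item $A$ is a Cayley--Dickson ring;
\item $F$ has characteristic $3$ and $A\in\VV$; equivalently, $A$ is a homomorphic image of a subalgebra of some $B(S,c)$.
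\end{itemize}
The variety generated by all exceptional $F$-algebras of characteristic $3$ is exactly $\VV$, and it is generated by the single exceptional algebra $\BB$. The variety generated by the commutative exceptional algebras is generated by $B(\mathsf S)$.
\end{Th}

\begin{proof}
Let $A$ be exceptional. By Theorem~\ref{KS}, $F$ has characteristic 3.

We first recover the Engel identity of \cite{P07}. The polynomial $\w(x,x,y)$ is an identity of $\VV$. The span $V$ of its values on $A$ is invariant under all derivations of $A^+$, in particular under $\d_a$ and $[P_a,P_b]$. By Lemma~\ref{ideal} and Theorem~\ref{span}, $V+V\cdot A=0$. Thus $A^+$ is alternative, and $\{\{x,y\},y\}=0$ by (\ref{i9}).

Consequently $\{\{x,y\},z\}$ is skew-symmetric, and so is
$$\{\{x,y\},\{a,b\}\}=-\{\{\{x,y\},a\},b\}.$$
The interchange of the pairs $(x,y)$ and $(a,b)$ is an even permutation which changes the sign of the left side. Hence $\{\{x,y\},\{a,b\}\}=0$.

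Fix $a,b\in A$ and define $D$ by $vD=\w(v,a,b)$. Then $D=-[P_a,P_b]$ is a derivation of $A^+$. By (\ref{i8}), $(v,a,b)=vD+v\d_{\{a,b\}}$. Taking the part of (\ref{i2}) which is skew-symmetric in $x,y$, we obtain
\begin{equation}\label{Dbr}
\{x,y\}D=\{xD,y\}+\{x,yD\}+\w(x,y,\{a,b\}).
\end{equation}

Now let $f(\bar x)$ be any identity of $\VV$, written in terms of the operations $\cdot$ and $\{\,,\}$. In $f$, replace every bracket $\{p,q\}$ by
$$\{p,q\}+\lambda_1\w(p,q,c_1)+\dots+\lambda_j\w(p,q,c_j),$$
and replace the tuple $\bar x$ by $\bar x+\mu_1\bar y_1+\dots+\mu_k\bar y_k$. Here the $\lambda_i$ and $\mu_i$ are scalar indeterminates, and the $c_i$ and $\bar y_i$ consist of new variables. Let $f_{jk}$ be the coefficient of $\lambda_1\cdots\lambda_j\mu_1\cdots\mu_k$. Then $f_{00}=f$, and only finitely many $f_{jk}$ are nonzero. Each $f_{jk}$ vanishes on $B(S,c)$, because $f$ vanishes on $B(S[\lambda,\mu],\,c+\sum\lambda_ic_i)$. So each $f_{jk}$ is an identity of $\VV$.

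Let $V$ be the span of the values of all the $f_{jk}$ on $A$. The operator $D$ is a derivation of $\cdot$ and of $\w$. So by (\ref{Dbr}), it takes a value of $f_{jk}$ to the sum of
\begin{itemize}
\item the values of $f_{jk}$ in which one of the $c_i$ or $\bar y_i$ is replaced by its image under $D$;
\item the value of $f_{j,k+1}$ with $\bar y_{k+1}=\bar xD$;
\item the value of $f_{j+1,k}$ with $c_{j+1}=\{a,b\}$.
\end{itemize}
The same holds for the derivation $\d_a$, without the last summand. By Lemma~\ref{ideal}, $V+V\cdot A$ is an ideal. It is spanned by the values of the finitely many identities $f_{jk}$ and $f_{jk}\cdot y$. By Theorem~\ref{span} it is zero, so $f=0$ holds in $A$. Thus $A\in\VV$.

A free algebra of $\VV$ of any rank is generated by generic elements of some $B(S,c)$, as in Section 2.3. This gives the equivalent formulation.

If $A$ is commutative and $f$ is an identity of $B(\mathsf S)$, then $f$, written in terms of the operation $\cdot$, is an identity of $\VV$. So it holds in $A^+=A$. The last two assertions of the theorem now follow from Proposition~\ref{model}.
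\end{proof}

The theorem also covers prime rings. Indeed, a prime alternative ring with $3A\ne0$ is not exceptional \cite{Sl2}, and one with $3A=0$ is an algebra over the field of three elements.

A semiprime algebra is a subdirect product of prime ones, so we obtain the following.

\begin{Cor}
Every semiprime alternative algebra of characteristic $3$ is a subdirect product of an associative algebra, a family of Cayley--Dickson rings and an algebra from $\VV$.
\end{Cor}

\begin{Cor}
Let $F$ be an infinite field of characteristic $3$, and let $\mathbb O$ be the split Cayley--Dickson algebra over $F$. The Baer radical of $\FF$ consists exactly of the polynomials which vanish on all associative algebras, on $\mathbb O$ and on $\BB$. The Baer radical of the free commutative alternative algebra of countable rank is the ideal of identities of $B(\mathsf S)$.
\end{Cor}

\begin{proof}
Cayley--Dickson rings over $F$ satisfy the identities of $\mathbb O$. So by Theorem~\ref{main}, every prime ideal of $\FF$ contains one of the three ideals of identities in the statement. Conversely, the three quotients are semiprime. The first is a free associative algebra, the second is a subdirect product of copies of $\mathbb O$, and the third is prime by Proposition~\ref{model}.

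The commutative case is proved in the same way. Here we use that $B(\mathsf S)$ contains a polynomial algebra in infinitely many variables, so its identities hold in all commutative associative algebras.
\end{proof}

\begin{thebibliography}{99}

\bibitem{De} P.~Deligne, Cat\'egories tannakiennes, in: The Grothendieck Festschrift, Vol.~II, Birkh\"auser, 1990, 111--195.

\bibitem{Kl} E.~Kleinfeld, Alternative nil rings, Ann. of Math. 66 (1957), 395--399.

\bibitem{P85} S.~V.~Pchelintsev, Nilpotent elements and nil-radicals of alternative algebras, Algebra i Logika 24 (1985), no.~6.

\bibitem{P98} S.~V.~Pchelintsev, Prime alternative algebras, Fundam. Prikl. Mat. 4 (1998), 651--657.

\bibitem{P04} S.~V.~Pchelintsev, Prime alternative algebras that are nearly commutative, Izv. Math. 68 (2004), 181--204.

\bibitem{P07} S.~V.~Pchelintsev, Exceptional prime alternative algebras, Siberian Math. J. 48 (2007), 1060--1073.

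\bibitem{P14} S.~V.~Pchelintsev, Degenerate alternative algebras, Sibirsk. Mat. Zh. 55 (2014), no.~2.

\bibitem{P16} S.~V.~Pchelintsev, Isotopes of the alternative monster and the Skosyrsky algebra, Siberian Math. J. 57 (2016), 666--678.

\bibitem{P20} S.~V.~Pchelintsev, Identities of prime alternative algebras, Algebra and Logic 59 (2020), 147--164.

\bibitem{PS} S.~V.~Pchelintsev, I.~P.~Shestakov, Prime $(-1,1)$ and Jordan monsters and superalgebras of vector type, arXiv:1311.7587.

\bibitem{Ri} M.~Rich, The prime radical in alternative rings, Proc. Amer. Math. Soc. 56 (1976), 11--15.

\bibitem{Sh91} I.~P.~Shestakov, Superalgebras and counterexamples, Siberian Math. J. 32 (1991), no.~6.

\bibitem{Sh97} I.~P.~Shestakov, Prime alternative superalgebras of arbitrary characteristic, Algebra and Logic 36 (1997), no.~6.

\bibitem{ST} I.~Shestakov, M.~Trushina, Irreducible bimodules over alternative algebras and superalgebras, arXiv:1401.2661.

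\bibitem{Sl1} M.~Slater, Ideals in semiprime alternative rings, J. Algebra 8 (1968), 60--76.

\bibitem{Sl2} M.~Slater, Prime alternative rings, I, II, III, J. Algebra 15 (1970) and 21 (1972).

\bibitem{ZSSS} K.~A.~Zhevlakov, A.~M.~Slin'ko, I.~P.~Shestakov, A.~I.~Shirshov, Rings That Are Nearly Associative, Academic Press, 1982.

\end{thebibliography}
\end{document}
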